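\documentclass[preprint,12pt]{aastex}
\usepackage{natbib,amsmath,amssymb}
\newcommand{\E}{{\rm E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rea}{{\rm Re}\,}
\begin{document}

\title{The Minimum Rate for a Population-Independent Measurement of the
Gravitational Wave Background from Binary Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lowest coalescence rate at which the stochastic gravitational wave (GW) background from binary black holes can be measured without a model of their masses and redshifts. Cross-correlation needs no such model, whereas the faster template-based searches rely on one. We consider inspiral signals in Gaussian noise, for any detector network, in the limit of long observation. Let $\rho_0$ be the signal-to-noise ratio that the faintest source would have if optimally oriented, and let $N$ be the number of templates. We show that the minimum rate is that of cross-correlation multiplied by $\min\{1,N^{1/2}\exp(-\pi\rho_0^2/8)\}$, up to constant factors and an arbitrarily small error in the exponent. An explicit combination of cumulants of matched-filter outputs reaches this rate, with overlapping signals allowed, and we prove that no estimator does better. Cross-correlation is therefore optimal to within a constant for $\rho_0^2<(4/\pi)\ln N$, and is beaten exponentially above this value. When fainter sources are present, the same estimator measures the part of the background produced by sources above $\rho_0$. The result is asymptotic, and we do not evaluate its constants for a particular detector.
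\end{abstract}

\section{Introduction}

Most coalescences of binary black holes (BBHs) are too distant to be resolved. They add up to a stochastic GW background (SGWB), whose energy density $\Omega_{\rm GW}$ records the merger history of the Universe. \citet{zhu} mapped the local rate densities $r_0$ and chirp masses $M_c$ for which cross-correlation \citep{ar} would detect it. For $M_c=8.7M_\odot$, two advanced detectors require $r_0\gtrsim0.5\,{\rm Mpc^{-3}Myr^{-1}}$ in three years. The threshold scales as $M_c^{-5/3}$, and combining several pairs lowers it by up to $40\%$. Cross-correlation remains the standard method. It has given $\Omega_{\rm GW}(25\,{\rm Hz})\le2.0\times10^{-9}$ \citep{o4a}, and data through April 2025 show no detection \citep{o4c}.

Faster searches exploit the non-Gaussianity of the signal \citep{df,seto,mr14,law}. The templated search of \citet{st} is optimal for a given population prior, and it can constrain a parameterized redshift distribution \citep{bb}. Most recently, \citet{bmra,bmrb} expanded its likelihood in higher moments of matched-filter outputs and inferred a seven-parameter population from simulated data. These templated searches obtain $\Omega_{\rm GW}$ through the population model. \citet{ren} showed that their information comes mostly from nearby sources, and asked how much of the background is then measured and how much is extrapolated.

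A related problem in statistics is to count $k$ weak signals of amplitude $\rho$ among $n$ independent Gaussian trials. To leading exponential order, detection is possible for $k\gtrsim n^{1/2}e^{-\rho^2/2}$ \citep{ing,dj}, and so is estimation if all signals have one common amplitude \citep{cjl}. The estimator of \citet{mr06}, which allows unequal amplitudes, needs $k\gtrsim n^{1/2}e^{-\rho^2/4}$. Fourier estimators and minimax rates have also been obtained \citep{jin,cv}, but we know of no sharp exponent for unequal amplitudes.

Our aim is to find the lowest rate at which any method can measure the BBH background for all populations at once. The answer, equation (\ref{main}), has exponent $\pi/8$. It improves exponentially on the cross-correlation threshold once the sources exceed a definite strength, without the population model needed by the templated searches. Our lower bound uses the duality between linear estimators and pairs of hypotheses \citep{dl}, together with complex analysis, as in the work of \citet{pw} on other problems.

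In Section 2 we define the populations considered, and in Section 3 their waveforms. Section 4 relates the background to the cumulants of the data. In Section 5 we construct the estimator, prove its optimality and return to the $r_0$--$M_c$ plane. Section 6 contains our conclusions.

\section{Rates of BBH coalescences}

We describe a population by its observed rate, so no star formation history or delay time is assumed. In units $G=c=1$, a source at redshift $z$ has amplitude
\begin{equation}
A=(5/24)^{1/2}\pi^{-2/3}\,[(1+z)M_c]^{5/6}/d_L(z).
\label{amp}
\end{equation}
Let $s=ZA$ be the network signal-to-noise ratio (SNR) that it would have with the best sky position and orientation. The constant $Z$ is defined in Section 3. We write $w=s^2$.

The redshifted masses and spins also determine $p$ phase coefficients $\theta$, which lie in a bounded set $\Theta\subset\mathbb{R}^p$. We let $N$ be the number of unit lattice cubes that meet $\Theta$. Up to a constant factor, this is the size of a template bank.

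Coalescences form a Poisson process on $0\le t\le T$, with rate $\Lambda(dw,d\theta)$ per unit time. Each has an independent uniform phase $\varphi$ and an independent isotropic orientation $o$, which comprises sky position, polarization angle and inclination $\iota$. Signals may overlap. We take the noise to be recorded at all times, so that none is truncated.

Fix $R>1$, and put $w_0=\rho_0^2$ and $w_1=R^2w_0$. The class $\mathcal{P}$ consists of \emph{all} finite measures $\Lambda$ on $[w_0,w_1]\times\Theta$. The only astrophysical assumption is thus that $\rho_0\le s\le R\rho_0$. Fainter sources are admitted in Section 5.3.

Below, $C$ denotes positive constants that do not depend on $T$, $\rho_0$, $\Theta$ or $\Lambda$. They may depend on the network, the waveform family and the fixed parameters $R$, $\epsilon$, $\delta$ and $W$.

\section{The GW signal of coalescing BBHs}

As in the detectability analysis of \citet{zhu}, we use the inspiral spectrum throughout the band. Let $S_I(f)$ be the one-sided noise spectrum of detector $I$. We take $S_I^{-1/2}$ to be smooth and to vanish outside a compact band of positive frequencies. The whitened data $y_I=2\tilde d_I/S_I^{1/2}$ are the sum of noise $n$ and of signals $h=w^{1/2}e^{i\varphi}u_{t,\theta,o}$, where
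\begin{equation}
(u_{t,\theta,o})_I(f)=\frac{2\mathcal{F}_I(o)}{Zf^{7/6}S_I^{1/2}(f)}
\exp\{i\,\theta\cdot\psi(f)-2\pi if[t+\tau_I(o)]\}.
\end{equation}
Here $\mathcal{F}_I=F_I^+(1+\cos^2\iota)/2+iF_I^\times\cos\iota$ is the response and $\tau_I$ is the time delay. The functions $\psi_1,\dots,\psi_p$ are real analytic, and $1,f,\psi_1,\dots,\psi_p$ are linearly independent. Post-Newtonian phases have this form.

We use the product $\langle a,b\rangle=\sum_I\int\bar a_Ib_I\,df$, and choose $Z$ so that $\max_o\|u_{t,\theta,o}\|=1$. The noise is circular Gaussian, with $\E[\langle a,n\rangle\overline{\langle b,n\rangle}]=2\langle a,b\rangle$.

The overlap of two templates depends on time and phase coefficients only through their differences. We write
\begin{equation}
O(t,\theta,o,o')=\langle u_{0,0,o},u_{t,\theta,o'}\rangle .
\end{equation}
For some $\alpha>0$, and uniformly in the orientations,
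\begin{equation}
|O|\le1,\qquad\int|O|^2dt\le C,\qquad|O|\le C(1+|t|+|\theta|)^{-\alpha}.
\label{decay}
\end{equation}
The second bound is Plancherel's theorem. The third holds because a smooth, compactly supported density on an analytic curve that lies in no hyperplane has a Fourier transform with power-law decay \citep[][Chapter VIII, Theorem 2]{stein}. For bounded $\theta$, integration by parts also shows that $O$ decays faster than any power of $t$.

Fix an integer $J\ge2$ with $2J\alpha>p+1$. For $j\ge J$ the numbers
\begin{equation}
\Gamma_j=\int dt\,d\theta\;\E_{o,o'}|O|^{2j}
\end{equation}
are finite. They also satisfy
\begin{equation}
1/\Gamma_j\le Cj^{p+9}.
\label{gamma}
\end{equation}
Indeed, $u$ is Lipschitz in its parameters. Hence $|O|\ge1-C/j$ when $|t|$, $|\theta|$ and the distances of $o$ and $o'$ from the best orientation are all below $1/j$. Since $o$ has four dimensions, this region has measure at least $j^{-(p+9)}/C$.

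\section{The stochastic GW background}

One source delivers energy $(\pi/2)f^2(|\tilde h_+|^2+|\tilde h_\times|^2)$ per unit area and frequency. Its average over inclination is $(2\pi/5)A^2f^{-1/3}$. Dividing by the critical density $3H_0^2/8\pi$ gives
\begin{equation}
\Omega_{\rm GW}(f)=\frac{16\pi^2f^{2/3}}{15H_0^2Z^2}\,\En,\qquad
\En=\int w\,d\Lambda .
\label{omega}
\end{equation}
To measure the background is therefore to measure $\En$. For given mass and redshift distributions, $\En\propto r_0$.

The higher moments of $\Lambda$ appear in the matched-filter output $X(t)=\langle u_{t,\theta,o},y\rangle$. Let $k_j(\theta,o)$ be the joint cumulant of $j$ copies of $X$ and $j$ copies of $\bar X$, far from the ends of the observation. Gaussian noise does not contribute for $j\ge2$, and Campbell's theorem gives, at any duty cycle,
\begin{equation}
k_j(\theta,o)=\int\Lambda(dw,d\theta')\,w^j\int dt\;\E_{o'}|O(t,\theta'-\theta,o,o')|^{2j}.
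\label{campbell}
\end{equation}

Let $\Theta^+$ be the union of the $N$ cubes, each enlarged by a margin $L$ on every side. Its volume is $|\Theta^+|\le(2L+1)^pN$. For $j\ge J$ we have
\begin{equation}
M_j\equiv\frac1{\Gamma_j}\int_{\Theta^+}d\theta\;\E_o\,k_j(\theta,o)
=\int w^j\,[1-e_j(\theta')]\,\Lambda(dw,d\theta').
\label{Mj}
\end{equation}
The term $e_j$ comes from the omitted templates, all of which have $|\theta-\theta'|\ge L$. Thus
\begin{equation}
0\le e_j\le\beta^{j-J}\Gamma_J/\Gamma_j,\qquad\beta=\sup_{|\theta|\ge L}|O|^2 .
\label{edge}
\end{equation}
Using equation (\ref{decay}), we fix $L$ so that $\beta\le1/(8R^2)$.

Apart from $e_j$, the quantity $M_j$ is the $j$th moment of $w$, whatever the distribution of masses and spins. It remains to recover the first moment from these higher ones.

\section{Issues of detectability}

\subsection{Cross-correlation and the minimum rate}

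We insert equation (\ref{omega}) in equation (3.75) of \citet{ar} and combine all detector pairs. The resulting SNR is $\En T^{1/2}/\sigma_{\rm cc}$, where
\begin{equation}
\sigma_{\rm cc}^{-2}=\frac{128}{625Z^4}\sum_{I<I'}\int\frac{\gamma_{II'}^2(f)\,df}{f^{14/3}S_I(f)S_{I'}(f)}
\end{equation}
and $\gamma_{II'}$ is the overlap reduction function. We assume that this sum is not zero. The threshold $r_{\rm cc}$ of \citet{zhu} corresponds to $\En=3\sigma_{\rm cc}T^{-1/2}$.

To compare all methods on this scale, fix a fractional accuracy $0<\epsilon\le1/5$. We call $\kappa$ \emph{attainable} if there are estimators $\hat\En_T$, of any form, such that for every fixed $\En_{\max}$
\begin{equation}
\limsup_{T\to\infty}\;\sup_{\substack{\Lambda\in\mathcal{P}\\ \kappa T^{-1/2}\le\En\le\En_{\max}}}
P_\Lambda\big(|\hat\En_T-\En|>\epsilon\En\big)\le\frac1{10}.
\label{attain}
\end{equation}
Let $\kappa_*$ be the infimum of the attainable values. The minimum rate $r_*$ is then given by $r_*/r_{\rm cc}=\kappa_*/(3\sigma_{\rm cc})$.

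Our main result is the following. \emph{For each $0<\delta<\pi/8$ there is an $R_0$ such that, for each $R\ge R_0$, all $\rho_0>0$ and all bounded $\Theta$,}
\begin{equation}
\frac1C\min\Big\{1,\;N^{1/2}e^{-(\pi/8+\delta)\rho_0^2}\Big\}
\;\le\;\frac{r_*}{r_{\rm cc}}\;\le\;
C\min\Big\{1,\;N^{1/2}e^{-(\pi/8-\delta)\rho_0^2}\Big\}.
\label{main}
\end{equation}
The upper bound holds for every $R>1$ and is proved in Sections 5.2 and 5.3. The lower bound is proved in Section 5.4.

\subsection{The variance of sample cumulants}

We estimate $k_j$ by the sample cumulant
\begin{equation}
\hat k_j=\partial_\lambda^j\partial_{\lambda'}^j
\ln\Big[\frac1T\int_0^Te^{\lambda X+\lambda'\bar X}dt\Big]_{\lambda=\lambda'=0},
\end{equation}
which is a polynomial in the sample moments of $X$. Substituting it in the first expression in equation (\ref{Mj}) defines $\hat M_j$. To a real polynomial $F(w)=\sum_{j\ge J}a_jw^j$ we associate the estimator $\hat\En=\sum a_j\hat M_j$. We now show that
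\begin{equation}
\Big[\E\big|\hat\En-\textstyle\sum a_jM_j\big|^2\Big]^{1/2}\le\Big(\dfrac{v+K\En}{T}\Big)^{1/2}+\dfrac KT,
\qquad v=|\Theta^+|\displaystyle\sum_j\frac{4^j(j!)^2a_j^2}{\Gamma_j}.
\label{var}
\end{equation}
This holds for all $\Lambda$ on $[0,w_1]\times\Theta$ with $\En\le\En_{\max}$. The constant $K$ may depend on $F$, $\Theta$, $w_1$ and $\En_{\max}$, but not on $T$ or $\Lambda$.

A joint cumulant of filter outputs at different times has two parts. One is the noise covariance, present only at second order. The other is the integral over $\Lambda$ of the product of the responses to one source. The uniform phase removes the first order, so each signal term contains at least one power of $w$ and is $O(\En)$. Both parts decay faster than any power of the time differences.

A joint cumulant of products is the sum, over all partitions of the factors that connect the products, of products of such cumulants \citep{ls}. It follows that the $q$th joint cumulant of time averages of polynomials in $X,\bar X$ is $O(T^{1-q})$. The ends of the interval shift their means by $O(1/T)$. Each sample moment is therefore within $O(T^{-1/2})$ of its stationary value, in every $L^q$ norm. Expanding the polynomial $\hat k_j$ about these values gives
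\begin{equation}
\hat k_j-k_j=\frac1T\int_0^TH_j\,dt+O(1/T),\qquad
H_j=\partial_\lambda^j\partial_{\lambda'}^j
\left[\frac{e^{\lambda X+\lambda'\bar X}}{\E\,e^{\lambda X+\lambda'\bar X}}\right]_{\lambda=\lambda'=0}.
\end{equation}
The remainder is measured in root mean square, and the expectation in $H_j$ is the stationary one.

In the covariance of the linear terms, every contribution with a signal factor is $O(\En/T)$. The other contributions are those of pure noise. For two templates with overlap $O$, the Gaussian generating function gives
\begin{equation}
\E[H_j\bar H_l']=\delta_{jl}\,4^j(j!)^2|O|^{2j}.
\end{equation}
Different orders are thus uncorrelated. We now integrate over both templates and both times, and extend the integrals over their differences to all values. The noise variance of the linear part of $\hat M_j$ is then at most $4^j(j!)^2|\Theta^+|/(T\Gamma_j)$. This proves equation (\ref{var}).

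Suppose that the bias $|\sum a_jM_j-\En|$ is at most $\epsilon\En/2$. In the range of equation (\ref{attain}) we have $\En T\to\infty$. Chebyshev's inequality therefore bounds the failure probability by $4v/(\epsilon\kappa)^2+o(1)$, so that
\begin{equation}
\kappa_*\le(40v)^{1/2}/\epsilon .
\label{cheb}
\end{equation}
The cross-correlation statistic is also a time average of products of filter outputs. The same argument applies to it with $v=\sigma_{\rm cc}^2$, and gives $r_*\le Cr_{\rm cc}$.

\subsection{An estimator of the background}

We need a polynomial that is close to $w$ on $[w_0,w_1]$, although its coefficients $a_j$ are exponentially small compared with $1/(2^jj!)$. We obtain it by replacing the frequency in a Fourier integral by a hyperbolic tangent.

Put $x=w/w_0$ and take $w_0\ge1$. Let $W(x)$ be any smooth weight on $[0,R^2]$ that vanishes for $x\le x_0$, where $1/2\le x_0<1$. Choose a smooth real function $g$, supported in $[x_0,R^2+1]$, with $g(x)=x^{1-J}W(x)$ for $x\le R^2$. With $\tilde g(\xi)=\int g(x)e^{-i\xi x}dx$, we define
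\begin{equation}
b_l=\frac1{2\pi}\int\tilde g(\xi)\,[\,i\tanh(2\xi/w_0)]^l\,d\xi,\qquad
F(w)=w_0\,x^J\sum_{l=0}^{\lceil2w_1\rceil}b_l\frac{(w/2)^l}{l!}.
\label{F}
\end{equation}
The $b_l$ are real, as is seen by reversing the sign of $\xi$.

We first bound the coefficients. The function $\tanh$ is analytic, with modulus at most one, in the strip of half-width $\pi/4$ about the real axis. We may therefore move the contour to ${\rm Im}\,\xi=-\zeta$, with $\zeta=\pi w_0/8$. Two integrations by parts give
\begin{equation}
|\tilde g(\xi-i\zeta)|\le\|g''\|_1\,\frac{e^{-x_0\zeta}}{\xi^2+\zeta^2}.
\end{equation}
Hence, for every $l$,
\begin{equation}
|b_l|\le Cw_0^{-1}e^{-\pi x_0w_0/8}.
\label{bl}
\end{equation}

Next we bound the bias. If the series in equation (\ref{F}) is not truncated, its sum is
\begin{equation}
\frac1{2\pi}\int\tilde g(\xi)\exp\Big[\frac{iw}2\tanh\frac{2\xi}{w_0}\Big]d\xi .
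\end{equation}
Since $|\tanh a-a|\le|a|^3/3$ for real $a$, the phase differs from $\xi x$ by at most $4w|\xi|^3/(3w_0^3)$. By Fourier inversion the sum equals $g(x)+O(w_0^{-2})$ for $0\le w\le w_1$. Each discarded term is at most $C(e/4)^l$, so the truncation error is exponentially small. Using $w_0x^J\le Cw$, we obtain
\begin{equation}
|F(w)-wW(x)|\le Cw_0^{-2}\,w\qquad(0\le w\le w_1).
\end{equation}
The omitted templates add a further error. By equations (\ref{gamma}), (\ref{edge}) and (\ref{bl}),
\begin{equation}
\sum_j|a_j|w^je_j\le Cw\,w_0^{p+8}\exp\Big(\frac{\beta w_1}2-\frac{\pi x_0w_0}8\Big).
\end{equation}
The exponent is at most $-(\pi-1)w_0/16$, so this error is also exponentially small.

For the variance we use $a_{J+l}=w_0^{1-J}b_l/(2^ll!)$, which gives $4^j(j!)^2a_j^2\le Cw_0^2b_{j-J}^2$. There are at most $Cw_0$ terms, and each has $1/\Gamma_j\le Cw_0^{p+9}$. We conclude that, for every population on $[0,w_1]\times\Theta$,
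\begin{equation}
\Big|\sum_ja_jM_j-\int wW(w/w_0)\,d\Lambda\Big|\le\frac{C\En}{\rho_0^4},\qquad
v\le CNw_0^{p+10}e^{-\pi x_0w_0/4}.
\label{est}
\end{equation}

Now take $W=1$ on $[1,R^2]$ and $x_0=1-4\delta/\pi$. For $\Lambda\in\mathcal{P}$ the integral in equation (\ref{est}) is $\En$, and the bias is below $\epsilon\En/2$ once $\rho_0$ is large. Also $v\le CNe^{-(\pi/4-2\delta)w_0}$. Equation (\ref{cheb}) then gives the second entry in the upper bound of equation (\ref{main}). For bounded $\rho_0$ that entry already follows from cross-correlation, since $N\ge1$.

\subsection{A limit for all estimators}

We now construct two populations whose backgrounds differ substantially, but whose data are almost indistinguishable.

\paragraph{Comparing two populations.}
Let $\Delta$ be the difference between the Poisson intensities of two populations, regarded as a signed measure on waveforms $h$. For any event in the space of data, their probabilities $P_\pm$ satisfy
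\begin{equation}
|P_+-P_-|\le\frac\chi2,\qquad
\chi^2=\iint\big(e^{\Rea\langle h,h'\rangle}-1\big)\Delta(dh)\Delta(dh').
\label{tv}
\end{equation}
To see this, interpolate linearly between the two intensities, and let $Q(y)$ be the indicator of the event. Differentiating the Poisson series shows that $\E Q$ changes at the rate $\int\E[Q(y+h)-Q(y)]\,\Delta(dh)$. Shifting the noise by $h$ multiplies its density by $\ell_h=\exp(\Rea\langle h,n\rangle-\|h\|^2/2)$. The rate therefore equals $\E[QY]$, where $Y=\int(\ell_h-1)\Delta(dh)$. Now $\E Y=0$, and $\E\,\ell_h\ell_{h'}=e^{\Rea\langle h,h'\rangle}$ gives $\E Y^2=\chi^2$. Thus $|\E[QY]|=|\E[(Q-\frac12)Y]|\le\chi/2$, which proves equation (\ref{tv}). It holds for every $T$ and includes overlapping signals.

\paragraph{A bound on polynomials.}
For a real polynomial $F=\sum_{j\ge1}a_jw^j$, put $\|F\|^2=\sum4^j(j!)^2a_j^2$. Let $b=(1+8\delta/\pi)w_0$. We claim that, for $R\ge R_0(\delta)$ and large $w_0$, no such polynomial satisfies both
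\begin{equation}
\|F\|\le e^{-\pi b/8}\qquad{\rm and}\qquad|F(w)-w|\le w/2\quad{\rm on}\ [w_0,w_1].
\label{claim}
\end{equation}

Suppose that one does. The Cauchy--Schwarz inequality gives $|F(w)|\le\|F\|e^{|w|/2}$ for complex $w$. We now let $x$ denote a complex variable and consider the subharmonic function
\begin{equation}
q(x)=b^{-1}\ln\big[|F(bx)|/(2w_1)\big].
\end{equation}
It obeys $q\le|x|/2-\pi/8$ everywhere, and $q\le0$ on the interval $[1,w_1/b]$.

Let $\mathcal{D}$ be the half-plane $\Rea x>1/2$, cut along $[1,\infty)$. On $\mathcal{D}$ we define, with principal branches,
\begin{equation}
U(x)=\frac12\,\Rea\!\int_1^x\Big(\frac{1-x'}{x'}\Big)^{1/2}dx',\qquad
V(x)=\Rea\big[x(1-x)(x-\tfrac12)^2\big]^{3/8}.
\end{equation}
Neither expression in brackets is a nonpositive real number in $\mathcal{D}$, so both functions are harmonic. We have $V\ge0$, and $V\ge|x|^{3/2}/C$ for large $|x|$. The function $U$ is $O(|x|)$, vanishes on the cut, and is negative on $(1/2,1)$.

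On the line $x=1/2+i\eta$ the integrand is $\bar x/|x|$. Hence $dU/d\eta=\eta/(2|x|)$, which is also the derivative of $|x|/2$. Direct integration gives $U(1/2)=1/4-\pi/8$. Therefore
\begin{equation}
U=|x|/2-\pi/8\qquad{\rm on}\ \Rea x=1/2 .
\end{equation}

The point $x_*=w_0/b$ depends only on $\delta$ and lies in $(1/2,1)$. Fix $\lambda>0$ with $\lambda V(x_*)\le|U(x_*)|/2$. Choose $R_0$ so large that $\lambda V(x)\ge x/2$ for real $x\ge x_*R_0^2$, and note that $x_*R^2=w_1/b$. Then $q-U-\lambda V\le0$ on the line and on the whole cut, and this function tends to $-\infty$ at infinity. The maximum principle gives $q(x_*)\le U(x_*)/2$, that is,
\begin{equation}
|F(w_0)|\le2w_1e^{-b|U(x_*)|/2}.
\end{equation}
For large $w_0$ this contradicts $F(w_0)\ge w_0/2$, and the claim follows.

\paragraph{The two populations.}
Consider the continuous functions on $[w_0,w_1]$. By the claim, the convex set $\{F(w)/w:\|F\|\le e^{-\pi b/8}\}$ does not meet the ball of radius $1/2$ about the constant function $1$. The Hahn--Banach theorem separates them by a signed measure of total variation one, which we write as $w\,\mu(dw)$. With $m_j=\int w^jd\mu$, the separation reads
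\begin{equation}
e^{-\pi b/8}\Big[\sum_{j\ge1}\frac{m_j^2}{4^j(j!)^2}\Big]^{1/2}\le m_1-\frac12 .
\end{equation}
Consequently
\begin{equation}
\int w\,d|\mu|=1,\qquad m_1\ge\frac12,\qquad
\sum_{j\ge1}\frac{m_j^2}{4^j(j!)^2}\le Ce^{(\pi/4+2\delta)w_0}.
\label{mu}
\end{equation}
For bounded $w_0$, a point mass of weight $1/w_0$ at $w_0$ has the same properties. Such a $\mu$ therefore exists for every $w_0$.

Choose one point $\theta_a\in\Theta$ from each of the $N$ cubes. Let $\mu_\pm$ be the positive and negative parts of $\mu$, and let $\mu_0$ be a point mass of weight $1/(2w_0)$ at $w_0$. We define $\Lambda_\pm\in\mathcal{P}$ by giving $w$ the rate $2\kappa T^{-1/2}(\mu_\pm+\mu_0)$ and drawing $\theta$ uniformly from the $\theta_a$. Then
\begin{equation}
\En_\pm\ge\kappa T^{-1/2},\qquad\En_+-\En_-\ge\kappa T^{-1/2},\qquad\En_++\En_-=4\kappa T^{-1/2}.
\end{equation}
Since $\epsilon\le1/5$, the intervals $[(1-\epsilon)\En_\pm,(1+\epsilon)\En_\pm]$ are disjoint. If $\kappa$ is attainable, the event that $\hat\En_T$ falls in the upper interval has $P_+-P_-\ge0.8-o(1)$. Equation (\ref{tv}) then requires $\chi\ge1.6-o(1)$.

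We finally bound $\chi$ from above. The average of $\exp[\Rea(e^{i\varphi}a)]$ over $\varphi$ is $\sum_j|a|^{2j}/[4^j(j!)^2]$. Hence
\begin{equation}
\chi^2\le4\kappa^2\sum_{j\ge1}\frac{m_j^2B_j}{4^j(j!)^2},\qquad
B_j=\frac1{N^2}\sum_{a,a'}\int dt\;\E_{o,o'}|O(t,\theta_a-\theta_{a'},o,o')|^{2j}.
\end{equation}
Equation (\ref{decay}) gives $B_1\le C$. Because $2J\alpha>p+1$ and the $\theta_a$ lie in different cubes, it also gives $B_j\le B_J\le C/N$ for $j\ge J$.

For $j<J$, H\"older's inequality gives $B_j\le CN^{-(j-1)/(J-1)}$, while $|m_j|\le w_1^{j-1}$. Each of these finitely many terms is therefore at most $C(1+w_1^{2J-2}/N)$. The power of $w_1$ is absorbed by the exponential in equation (\ref{mu}), and so
\begin{equation}
\chi^2\le C\kappa^2\big[1+N^{-1}e^{(\pi/4+2\delta)w_0}\big].
\label{chi}
\end{equation}
Together with $\chi\ge1.6-o(1)$, this proves the lower bound in equation (\ref{main}).

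\subsection{The $r_0$--$M_c$ parameter space of a measurable background}

Equation (\ref{main}) divides the parameter space in two. Put $\rho_0^2=a\ln N$ and let $N$ grow. For $a<4/\pi$ and sufficiently large $R$, no method improves on cross-correlation by more than a constant factor. This includes templated searches, if their result is to be valid for every population in $\mathcal{P}$. For $a>4/\pi$, the rate needed falls by the factor $N^{1/2-\pi a/8+o(1)}$. The transition is thus at
\begin{equation}
\rho_c=[(4/\pi)\ln N]^{1/2}.
\end{equation}
This expression equals $3.0$ for $N=10^3$ and $3.8$ for $N=10^5$. These are leading-order values, and the prefactors in equation (\ref{est}) may shift them substantially.

For sources of chirp mass $M_c$ extending to redshift $z_{\max}$, equation (\ref{amp}) gives $\rho_0=\rho_{8.7}(M_c/8.7M_\odot)^{5/6}$. Here $\rho_{8.7}$ is the value of $s$ for an $8.7M_\odot$ system at $z_{\max}$. With the accuracy of equation (\ref{main}), the boundary $r_{\rm cc}\propto M_c^{-5/3}$ of \citet{zhu} is replaced by
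\begin{equation}
r_*\simeq r_{\rm cc}\min\Big\{1,\;N^{1/2}\exp\Big[-\frac\pi8\,\rho_{8.7}^2\Big(\frac{M_c}{8.7M_\odot}\Big)^{5/3}\Big]\Big\}.
\end{equation}
Above the transition, the minimum rate falls exponentially with $M_c^{5/3}$, instead of inversely.

A real population may include sources fainter than any chosen $\rho_0$. Equation (\ref{est}) still applies. With $0\le W\le1$, the estimator then measures the contribution of the sources selected by $W$, and so gives a lower limit on $\Omega_{\rm GW}$, up to a fractional bias $C\rho_0^{-4}$. Different weights resolve the background into ranges of $s$. Moreover, equation (\ref{campbell}) contains no Gaussian term. The limiting value of the estimator is therefore unchanged by a misestimated noise spectrum, by correlated Gaussian noise or by a Gaussian primordial background.

\section{Conclusions}

We have found the minimum rate at which the BBH background can be measured without a population model. Relative to cross-correlation it is $\min\{1,N^{1/2}e^{-\pi\rho_0^2/8}\}$, in the sense of equation (\ref{main}). The estimator of equation (\ref{F}) attains the exponential gain, and no other can improve its exponent. The value $\pi/8$ lies strictly between the exponents $1/4$ and $1/2$ quoted in Section 1. Within our model, this answers the question of how faint a part of the background can be measured, rather than extrapolated, with better sensitivity than cross-correlation.

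The result has several limitations. The upper bound takes $T\to\infty$ at fixed $\rho_0$ and $N$. We have not bounded the observation time needed to approach this limit, and it may be very long when $R\rho_0$ is large. In a finite run the gain must saturate, since a measurement needs many sources. We have not evaluated the constants, so we give no new numerical value of $r_0$ for a particular detector. We have also assumed Gaussian noise, inspiral signals throughout the band, and the absence or prior removal of sources with $s>R\rho_0$. Glitches would contribute to the cumulants, and mergers within the band would make the amplitude profile depend on mass.

For a given network, minimizing $v$ in equation (\ref{var}) under a bound on the bias is a finite convex problem in the coefficients $a_j$. Solving it, with the signal contribution to the variance included, would show how much of the gain is available in a real observing run.

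\end{document}
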